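\documentclass[a4paper,12pt]{article}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\title{Linear and Almost Linear Sink-Finding on Grids of Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{unique sink orientation} (USO) of a grid, every nonempty subgrid has exactly one sink. We study how many queries a deterministic algorithm needs to locate the global sink of a $d$-dimensional grid whose side lengths sum to $N$. For $d=2$ we show that $O(N)$ \emph{edge} queries suffice. This is optimal and improves the bound $O(N\cdot2^{2\sqrt{\log N}})$ of Sun, Zhang and Zhang. For every fixed $d$ we show that $O(N\log N)$ \emph{vertex} queries suffice, and so do $N^{1+o(1)}$ edge queries. The previous bound in dimension $d$ was $O(N^{\lceil d/2\rceil})$ vertex queries.
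\end{abstract}

\section{Introduction}

A $d$-dimensional \emph{grid} has vertex set $H_1\times\cdots\times H_d$, where the $H_k$ are disjoint nonempty finite sets of \emph{coordinates}. Two vertices are joined when they differ in a single position. Replacing each $H_k$ by a nonempty subset gives a \emph{subgrid}. A \emph{grid USO} is a grid whose edges are oriented so that every subgrid has exactly one sink. We write $N=|H_1|+\cdots+|H_d|$ and regard $d$ as a constant.

The task is to find the sink of the whole grid when the orientation is accessible only through an oracle \cite{SW,GMR}. In the \emph{edge query} model the oracle tells the direction of one edge. In the \emph{vertex query} model it tells the directions of all edges at one vertex. As usual for this problem, only queries are counted. Some of our algorithms use exhaustive search between queries, and we make no claim about their running time.

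Grid USOs abstract linear programming over products of simplices and the generalized linear complementarity problem with a P-matrix \cite{GMR}. They also describe biased ham-sandwich cuts of well-separated point sets \cite{BHHSW}. Linear programs of fixed dimension can be solved deterministically in linear time \cite{Megiddo,CM}. It is natural to ask whether the unique sink property alone, with no geometry behind it, allows a comparable bound.

\subparagraph{Previous work.}
Szab\'o and Welzl \cite{SW} initiated the study of sink-finding on cubes, and G\"artner, Morris and R\"ust \cite{GMR} carried it over to grids. With randomization, $O(N)$ expected edge queries suffice in every fixed dimension, because Clarkson's algorithm \cite{Clarkson} applies \cite{GMRS}. The derandomization of Chazelle and Matou\v{s}ek \cite{CM} does not transfer. It needs bounded VC-dimension and an oracle for subsystems, and a grid USO supplies neither.

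For deterministic algorithms with $d=2$, Barba, Milatz, Nummenpalo and Thomas \cite{BMNT} obtained $O(N\log N)$ vertex queries and $O(N^{\log_47})$ edge queries. Sun, Zhang and Zhang \cite{SZZ} proved that the vertex query complexity is exactly $N-1$, when the sink itself has to be queried. They deduced the bounds of $O(N\cdot2^{2\sqrt{\log N}})$ edge queries for $d=2$ and $O(N^{\lceil d/2\rceil})$ vertex queries for general $d$. See also the joint journal article \cite{Journal}. We know of no later improvement of either bound.

The planar problem is close to that of finding a strict saddlepoint of a matrix, since reversing the edges of one dimension turns the sink into a saddlepoint. Dallant \cite{Dallant} recently solved the saddlepoint problem in deterministic linear time. His algorithm compares entries that share neither a row nor a column, which an edge oracle cannot do.

\subparagraph{Our contributions.}
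The count $N-1$ of \cite{SZZ} cannot be lowered. We strengthen that result by weakening the oracle and by raising the dimension. All bounds in the table are deterministic.

\begin{center}
\begin{tabular}{llll}
\hline
dimension & query & bound in \cite{SZZ} & this paper\\
\hline
fixed $d\ge3$ & vertex & $O(N^{\lceil d/2\rceil})$ & $O(N\log N)$ (Theorem \ref{thm-vertex})\\
$d=2$ & edge & $O(N\cdot2^{2\sqrt{\log N}})$ & $O(N)$ (Theorem \ref{thm-planar})\\
fixed $d\ge3$ & edge & none stated & $N^{1+o(1)}$ (Theorem \ref{thm-edge})\\
\hline
\end{tabular}
\end{center}

Both models require $\Omega(N)$ queries, as the problem includes finding the minimum of $\max_k|H_k|$ ordered elements. So the planar bound is tight, and the exponent of $N$ is $1$ in every fixed dimension and in both models. We do not assume that the orientation is acyclic.

The key to higher dimensions is Lemma \ref{lem-partition}. With $O(N)$ vertex queries it divides the coordinates into a constant number of classes, such that every vertex has \emph{some} dimension in which its out-neighbours nearly form a union of classes. This is enough to replace the random sample in Clarkson's reweighting method. The planar algorithm rests on Lemma \ref{lem-merge}, which disposes of a whole set of columns at a cost independent of its size.

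\subparagraph{Paper organization.}
Section 2 fixes notation and collects basic tools. Section 3 treats vertex queries in fixed dimension. Section 4 treats edge queries, first in the plane and then in general; the planar part does not depend on Section 3. Section 5 lists the remaining gaps.

\section{Preliminaries}

Let $G$ be a grid USO on $H_1\times\cdots\times H_d$, and let $[d]=\{1,\ldots,d\}$. The factors of a subgrid $Q$ are written $Q_1,\ldots,Q_d$. For a vertex $v$, let $O_k(v)$ be the set of $c\in H_k\setminus\{v_k\}$ such that $v$ points to the vertex obtained by replacing $v_k$ with $c$. The two \emph{sides} of $v$ in dimension $k$ are
\[
O_k^+(v)=O_k(v)\cup\{v_k\}\qquad\text{and}\qquad I_k(v)=H_k\setminus O_k(v).
\]
Both contain $v_k$. For $S\subseteq H_k$ put $\mu_k(S)=|S|/|H_k|$. The \emph{rank} of $v$ in dimension $k$ is $r_k(v)=\mu_k(O_k(v))$.

We use two known facts.

\begin{lemma}[\cite{GMR}]\label{lem-known}
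(a) In every grid USO, the refined index $v\mapsto(|O_1(v)|,\ldots,|O_d(v)|)$ is a bijection onto $\prod_k\{0,\ldots,|H_k|-1\}$. In particular, every subgrid has a unique source.
(b) A $2$-dimensional grid USO has no directed cycle.
\end{lemma}

The injectivity in (a), applied to subgrids, can be restated as follows.

\begin{lemma}\label{lem-nested}
For distinct vertices $u,v$ there is a $k$ such that $O_k^+(u)\subseteq O_k(v)$ or $O_k^+(v)\subseteq O_k(u)$.
\end{lemma}

\begin{proof}
Suppose there is none. For each $k$ we find a set $Q_k\supseteq\{u_k,v_k\}$ with $|O_k(u)\cap Q_k|=|O_k(v)\cap Q_k|$. If both or neither of $u_k\in O_k(v)$ and $v_k\in O_k(u)$ hold, take $Q_k=\{u_k,v_k\}$. Otherwise, by symmetry, $u_k\in O_k(v)$ and $v_k\notin O_k(u)$. Since $O_k^+(u)\not\subseteq O_k(v)$, there is a $c\in O_k(u)\setminus O_k(v)$, and we take $Q_k=\{u_k,v_k,c\}$. Now $u$ and $v$ have the same refined index in $Q$, contrary to Lemma \ref{lem-known}(a).
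\end{proof}

Consequently, for any two vertices $u,v$, equal or not, there is a $k$ such that
\begin{equation}\label{eq-aligned}
O_k^+(v)\subseteq O_k(u)\qquad\text{or}\qquad I_k(v)\subseteq I_k(u).
\end{equation}

Call a family $\F$ of subsets of $H_k$ \emph{monotone} if it is closed under taking supersets. A vertex $u$ is \emph{critical} for $\F$ if $O_k(u)\notin\F$ and $O_k^+(u)\in\F$. The next lemma extends Lemma \ref{lem-known}(a) from cardinality thresholds to all monotone families.

\begin{lemma}\label{lem-critical}
For each $k$ let $\F_k$ be a monotone family on $H_k$ with $\emptyset\notin\F_k$ and $H_k\in\F_k$. Then some vertex is critical for all of $\F_1,\ldots,\F_d$.
\end{lemma}

\begin{proof}
We use induction on $d$. For each $c\in H_d$ there is a vertex with last coordinate $c$ that is critical for $\F_1,\ldots,\F_{d-1}$; for $d=1$ this is vacuous. By monotonicity, two of these vertices cannot satisfy an inclusion of Lemma \ref{lem-nested} in a dimension $k<d$. So every two satisfy one in dimension $d$, and we can list them as $q_1,\ldots,q_n$, where $n=|H_d|$, with $O_d^+(q_i)\subseteq O_d(q_{i+1})$. Counting elements gives $O_d(q_1)=\emptyset$, $O_d^+(q_i)=O_d(q_{i+1})$ and $O_d^+(q_n)=H_d$. The first $q_i$ with $O_d^+(q_i)\in\F_d$ is critical for $\F_d$.
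\end{proof}

We also need a standard sampling fact. The list in it depends only on the sets $H_k$, so it costs no queries.

\begin{lemma}\label{lem-sample}
For every $0<\eta\le1$ there is a list $X$ of $M=\lceil8N/\eta^d\rceil$ vertices such that each subgrid $Q$ with $\mu_k(Q_k)\ge\eta$ for all $k$ contains at least $\eta^dM/2$ entries of $X$.
\end{lemma}

\begin{proof}
Draw the entries independently and uniformly. By the Chernoff bound, a given $Q$ fails with probability at most $e^{-\eta^dM/8}\le e^{-N}$. There are at most $2^N$ subgrids.
\end{proof}

\subparagraph{Induced grid USO.}
The following construction is from \cite{BMNT}, and it works in any dimension. Partition each $H_k$ into groups, and call a product of groups a \emph{cell}. The cells are the vertices of a smaller grid. A cell points to an adjacent cell if its sink has an outgoing edge into that cell. The union of two adjacent cells has one sink, so each edge receives exactly one direction. A cell is a sink of a subgrid of cells exactly when it contains the sink of their union. Hence we obtain a USO, and its sink is the cell containing the sink of $G$.

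\subparagraph{Blow-up.}
Replace each coordinate by a nonempty ordered list of copies. An edge between copies of different coordinates keeps its direction from $G$. An edge between two copies of one coordinate points to the earlier copy. A vertex is a sink of a subgrid exactly when it projects to the sink of the projected subgrid and uses the earliest available copies. So the blow-up is a USO. One vertex query to $G$ answers a vertex query to it.

\section{Vertex Query Model}

Most of this section is spent on finding a vertex all of whose ranks are small, using $O(N)$ queries. Reweighting then leads to the sink. A statement about \emph{wide} grids is claimed whenever every $|H_k|$ exceeds a suitable constant. This constant and those hidden in $O(\cdot)$ depend only on $d$ and the constants named in the statement.

A set $S$ \emph{splits} a set $T$ if $T\cap S$ and $T\setminus S$ are both nonempty. An \emph{$\eps$-partition} of $G$ consists of a partition of each $H_k$ into classes, with the following property: for every vertex $u$ there is a $k$ such that the classes of $H_k$ split by $O_k(u)$ have total $\mu_k$-measure at most $\eps$. We prove the following by induction on $d$.

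\begin{quote}
$\mathrm{P}(d)$: For every $\eps>0$, in a wide $d$-dimensional grid USO, an $\eps$-partition with $O(1)$ classes can be found with $O(N)$ vertex queries.
\end{quote}

Let $\nu=(\nu_1,\ldots,\nu_d)$, where $\nu_k$ is a probability distribution on $H_k$. The \emph{error} of $\nu$ at $u$ in dimension $k$ is $|\nu_k(O_k(u))-r_k(u)|$. A partition of $H_k$ yields a \emph{representative distribution}: pick one element of each class and give it the $\mu_k$-measure of that class. Its error at $u$ is at most the measure of the classes split by $O_k(u)$. Refining the partition does not increase that measure.

Our first lemma turns a small error in one dimension into control of the ranks in all dimensions.

\begin{lemma}\label{lem-locate}
Assume $\mathrm{P}(d')$ for $1\le d'<d$. Fix $\eps>0$, a number $a\in[3\eps,1-3\eps]$ and an integer $K$. In a wide $d$-dimensional grid USO, call $u$ a \emph{target} if $|r_k(u)-a|\le3\eps$ for all $k$. Suppose we are given $\nu$, with supports of size at most $K$, such that at every target the error of $\nu$ is at most $\eps$ in some dimension. Then a target can be found with $O(N)$ vertex queries.
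\end{lemma}

\begin{proof}
We construct a subgrid of constant size and show that it contains a target. Put $\eps_j=\eps/4^{j-1}$. We define $\nu^1=\nu,\nu^2,\ldots,\nu^d$ in turn, and write $W_k^j$ for the union of the supports of $\nu_k^1,\ldots,\nu_k^j$.

Let $2\le j\le d$. For each nonempty $P\subsetneq[d]$, consider all ways of fixing the coordinates in the dimensions $k\in P$ to elements of $W_k^{j-1}$. Each choice gives a wide USO of dimension $d-|P|$, and we compute an $\eps_j$-partition of it. Let $\nu_k^j$ be a representative distribution of the common refinement of all partitions of $H_k$ obtained in this step. By induction on $j$, all sets $W_k^j$ have constant size and the cost is $O(N)$. For a vertex $u$ put $P_j(u)=\{k:u_k\in W_k^j\}$. The construction guarantees the following.
\begin{itemize}
\item[$(*)$] If $\emptyset\ne P_{j-1}(u)\ne[d]$, then $\nu^j$ has error at most $\eps_j$ at $u$ in some dimension outside $P_{j-1}(u)$.
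\end{itemize}

For the analysis we define monotone families on $H_k$, for all real $t$ and for $j=d+1,d,\ldots,1$:
\begin{align*}
\F_k^{d+1}(t)&=\{S:\mu_k(S)>t\},\\
\F_k^j(t)&=\F_k^{j+1}(t+2\eps_j)\ \cup\ \big(\F_k^{j+1}(t-2\eps_j)\cap\{S:\nu_k^j(S)>t\}\big).
\end{align*}
Let $s_j=2(\eps_j+\cdots+\eps_d)$ and $s_{d+1}=0$. Then $s_1<8\eps/3$ and $s_{j+1}<2\eps_j/3$. Downward induction on $j$ gives
\begin{equation}\label{eq-sandwich}
\mu_k(S)>t+s_j\ \Longrightarrow\ S\in\F_k^j(t)\ \Longrightarrow\ \mu_k(S)>t-s_j.
\end{equation}
In particular $\F_k^{j+1}(t+2\eps_j)\subseteq\F_k^{j+1}(t-2\eps_j)$. As the grid is wide, we may assume $1/|H_k|\le\eps_d/3$. By \eqref{eq-sandwich}, a vertex $u$ that is critical for $\F_k^j(t)$ satisfies
\begin{equation}\label{eq-close}
|r_k(u)-t|\le s_j+\eps_d/3.
\end{equation}

Suppose that $u$ is critical for $\F_k^j(t)$, where $j\le d$, and that $u_k$ is outside the support of $\nu_k^j$. Then $O_k(u)$ and $O_k^+(u)$ have the same $\nu_k^j$-measure, say $x$. If $x\le t$, then $u$ is critical for $\F_k^{j+1}(t+2\eps_j)$, and \eqref{eq-close} gives $r_k(u)>t+\eps_j$. If $x>t$, then $u$ is critical for $\F_k^{j+1}(t-2\eps_j)$, and \eqref{eq-close} gives $r_k(u)<t-\eps_j$. In both cases $\nu^j$ has error greater than $\eps_j$ at $u$ in dimension $k$, and $u$ is critical for $\F_k^{j+1}(t')$ for some $t'$.

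By \eqref{eq-sandwich}, each $\F_k^1(a)$ contains $H_k$ but not $\emptyset$. Lemma \ref{lem-critical} gives a vertex $u$ that is critical for all of them, and $u$ is a target by \eqref{eq-close}. Applying the previous paragraph $j$ times shows that $\nu^j$ has error greater than $\eps_j$ at $u$ in every dimension outside $P_j(u)$. The hypothesis on $\nu$ therefore forces $P_1(u)\ne\emptyset$. Likewise $(*)$ forces $P_j(u)\supsetneq P_{j-1}(u)$ unless $P_{j-1}(u)=[d]$. Hence $P_d(u)=[d]$, that is, $u\in W_1^d\times\cdots\times W_d^d$. Querying all vertices of this subgrid reveals a target.
\end{proof}

To use Lemma \ref{lem-locate} we need distributions $\nu$. We first obtain them on a suitable subgrid, from the sides of a linear number of queried vertices. The difficulty is that these sides may be almost empty or almost everything. We therefore pass to a subgrid in which the pattern of such sides no longer changes under further shrinking.

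\begin{lemma}\label{lem-central}
Assume $\mathrm{P}(d')$ for $1\le d'<d$. There is an $\eta>0$, depending only on $d$, such that in a wide $d$-dimensional grid USO a vertex with all ranks in $[\eta,1-\eta]$ can be found with $O(N)$ vertex queries.
\end{lemma}

\begin{proof}
Put $\beta=1/24$ and $\eta=\beta^{4^d}$. Query all $M$ entries of the list $X$ of Lemma \ref{lem-sample}. Entries are counted with multiplicity. We choose a subgrid $Q$ and distributions $\nu$ on it without further queries.

\emph{Choice of $Q$.}
A \emph{label} is a subset of $[d]\times\{\mathrm{out},\mathrm{in}\}$, so there are $4^d$ labels. For a subgrid $Q$ and $v\in Q$, define the label $\lambda_Q(v)$ by
\begin{align*}
(k,\mathrm{out})\in\lambda_Q(v)&\iff\mu_k(O_k^+(v)\cap Q_k)<\eta,\\
(k,\mathrm{in})\in\lambda_Q(v)&\iff\mu_k(I_k(v)\cap Q_k)<\eta.
\end{align*}
Let $\rho_i=\frac12\eta^d(4d)^{i-2d}$. A label $\Lambda$ is \emph{frequent} in $Q$ if at least $\rho_{|\Lambda|}M$ entries $v$ of $X$ lie in $Q$ and have $\lambda_Q(v)\subseteq\Lambda$. If $v\in U\subseteq Q$, then $\lambda_Q(v)\subseteq\lambda_U(v)$. So a label frequent in a subgrid $U\subseteq Q$ is frequent in $Q$.

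Say that a subgrid $U\subseteq Q$ is \emph{large} in $Q$ if $|U_k|\ge\beta|Q_k|$ for all $k$. Start with $Q=G$. As long as some $U$ that is large in $Q$ has fewer frequent labels than $Q$, replace $Q$ by $U$. After $4^d$ replacements no label would be frequent, yet $\mu_k(Q_k)\ge\eta$ would hold for all $k$. This is impossible, since Lemma \ref{lem-sample} makes the full label frequent in such a subgrid. So we stop earlier, at a subgrid $Q$ that has a frequent label and satisfies $\mu_k(Q_k)\ge\eta/\beta=24\eta$ for all $k$.

Fix an inclusion-minimal label $\Lambda$ that is frequent in $Q$. The number of entries in $Q$ with $\lambda_Q(v)\subsetneq\Lambda$ is at most $2d\rho_{|\Lambda|-1}M=\rho_{|\Lambda|}M/2$. On the other hand, $\Lambda$ is frequent in every $U$ that is large in $Q$. With $\rho=\rho_0/2$ we conclude:
\begin{itemize}
\item[$(**)$] Every $U$ that is large in $Q$ contains at least $\rho M$ entries $v$ of $X$ with $\lambda_U(v)=\lambda_Q(v)=\Lambda$.
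\end{itemize}

\emph{Choice of $\nu$.}
Let $\mu_k'$ be the uniform distribution on $Q_k$, and let $\tau=\lceil d/\eta\rceil$. Given distributions $\nu_k$ on the sets $Q_k$, call a $\tau$-tuple of entries of $X$ \emph{good} if
\[
|\nu_k(S\cap Q_k)-\mu_k'(S\cap Q_k)|\le\beta
\]
for every $k$ and every union $S$ of sides, in dimension $k$, of members of the tuple. Suppose each $\nu_k$ is the empirical distribution of $K$ independent samples from $\mu_k'$. By Hoeffding's inequality, a fixed tuple fails to be good with probability at most $2d\cdot4^\tau e^{-2\beta^2K}$. This is less than $\rho^\tau$ for a suitable constant $K$. Hence there is a $\nu$, with supports of size at most $K$, for which fewer than $(\rho M)^\tau$ tuples are not good. We find one by exhaustive search.

\emph{The error of $\nu$.}
Let $u\in Q$ have all its ranks, taken in the USO $Q$, in $[1/4,3/4]$. We claim that in $Q$ the error of $\nu$ at $u$ is at most $2\beta$ in some dimension. Note that $Q_k\cap O_k(u)$ and $Q_k\cap I_k(u)$ both have $\mu_k$-measure at least $\mu_k(Q_k)/4>\eta$.

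Define a subgrid $U$ that is large in $Q$ as follows. If $(k,\mathrm{out})\in\Lambda$, let $U_k=Q_k\cap I_k(u)$. Otherwise, if $(k,\mathrm{in})\in\Lambda$, let $U_k=Q_k\cap O_k(u)$. Call the remaining dimensions \emph{free}, and let $U_k=Q_k$ for them.

While $U$ is large in $Q$, repeat the following step. Choose an entry $v$ as in $(**)$, and take the first $k$ for which \eqref{eq-aligned} holds. This $k$ is free, for the following reasons.
\begin{itemize}
\item Suppose $(k,\mathrm{out})\in\Lambda$. The first inclusion of \eqref{eq-aligned} fails because $v_k\in I_k(u)$. The second would give $O_k(u)\subseteq O_k(v)$, contrary to $(k,\mathrm{out})\in\lambda_Q(v)$.
\item Suppose $(k,\mathrm{out})\notin\Lambda$ and $(k,\mathrm{in})\in\Lambda$. The second inclusion fails because $v_k\in O_k(u)$. The first would give $I_k(u)\subseteq I_k(v)$, contrary to $(k,\mathrm{in})\in\lambda_Q(v)$.
\end{itemize}
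Remove from $U_k$ the side of $v$ for which the inclusion in \eqref{eq-aligned} holds. Since $k$ is free and $\lambda_U(v)=\Lambda$, this lowers $\mu_k(U_k)$ by at least $\eta$.

Every run of this process ends within $\tau$ steps, and each step offers at least $\rho M$ choices. So at least $(\rho M)^\tau$ tuples begin with the sequence of choices of a complete run, and one of them is good. At the end of the corresponding run, some free dimension $k$ has $\mu_k'(U_k)<\beta$. Let $A$ be the union of the sets $O_k^+(v)\cap Q_k$ over the sides $O_k^+(v)$ removed in this dimension. Define $B$ in the same way from the removed sides $I_k(v)$. Then
\[
A\subseteq O_k(u)\cap Q_k\subseteq Q_k\setminus B\qquad\text{and}\qquad Q_k\setminus(A\cup B)=U_k.
\]
As the tuple is good, $\nu_k$ and $\mu_k'$ differ by at most $\beta$ on $A$ and on $Q_k\setminus B$. They therefore differ by at most $2\beta$ on $O_k(u)\cap Q_k$, which proves the claim.

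The subgrid $Q$ is wide if $G$ is wide enough. Apply Lemma \ref{lem-locate} to $Q$ with $a=1/2$ and $\eps=2\beta=1/12$. It returns a vertex whose ranks in $Q$ lie in $[1/4,3/4]$. Its ranks in $G$ lie in $[\eta,1-\eta]$.
\end{proof}

We can now close the induction.

\begin{lemma}\label{lem-partition}
$\mathrm{P}(d)$ holds for every $d\ge1$.
\end{lemma}

\begin{proof}
Assume $\mathrm{P}(d')$ for $1\le d'<d$, which is no assumption when $d=1$. Let $\eta$ be as in Lemma \ref{lem-central}, and choose a constant $h$ with $(1-\eta^d)^h\le\eps^d$. We build a tree of subgrids of depth $h$ with root $G$. At an inner node $Q$, apply Lemma \ref{lem-central} to $Q$ and obtain a vertex $v$. The children of $Q$ are the $2^d$ subgrids whose $k$-th factor is $Q_k\cap O_k(v)$ or $Q_k\cap I_k(v)$. They partition $Q$, and each keeps at least an $\eta$ fraction of every factor. So all nodes are wide if $G$ is wide enough, and the tree costs $O(N)$ queries. Put two elements of $H_k$ in the same class if, for every leaf $Q$, both or neither belong to $Q_k$. This gives $O(1)$ classes.

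Let $u$ be any vertex of $G$. Call a node $Q$ \emph{crossed} if $O_k(u)$ splits $Q_k$ for every $k$. The parent of a crossed node is crossed. By \eqref{eq-aligned}, every inner node has a child that is not crossed, and this child holds at least an $\eta^d$ fraction of its vertices. Hence the crossed leaves hold at most a $(1-\eta^d)^h$ fraction of the vertices of $G$.

Let $Z_k$ be the union of the classes split by $O_k(u)$. If a vertex $z\in Z_1\times\cdots\times Z_d$ lies in the leaf $Q$, then each $Q_k$ contains the whole class of $z_k$, so $Q$ is crossed. Therefore $\prod_k\mu_k(Z_k)\le\eps^d$, and some $k$ has $\mu_k(Z_k)\le\eps$.
\end{proof}

Apply Lemma \ref{lem-locate}, with $\eps=\delta/6$ and $a=3\eps$, to representative distributions of an $\eps$-partition. This gives the following.

\begin{corollary}\label{cor-approx}
For every fixed $0<\delta<1$, in a wide $d$-dimensional grid USO, a vertex with all ranks at most $\delta$ can be found with $O(N)$ vertex queries.
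\end{corollary}

Algorithm \ref{alg-reweight} is the reweighting method of Clarkson \cite{Clarkson}, with Corollary \ref{cor-approx} in place of random sampling, and the analysis below is his. Let $n_0$ be the width that the corollary requires for $\delta=1/(4d)$, and let $n=\max(N,n_0)$.

\begin{algorithm}[ht]
\caption{Deterministic Reweighting}\label{alg-reweight}
\KwIn{A $d$-dimensional grid USO $G$}
\KwOut{Its global sink}
give every coordinate $c$ the weight $w(c)=1$\;
\While{true}{
blow up $G$, with $\lceil n\,w(c)/w(H_k)\rceil$ copies of each $c\in H_k$\;
find a vertex of the blow-up with all ranks at most $1/(4d)$\;
query its projection $v$, and return $v$ if it is the sink\;
double the weight of every coordinate in $O_1(v)\cup\cdots\cup O_d(v)$\;
}
\end{algorithm}

Each factor of the blow-up has between $n$ and $2n$ elements, so a round costs $O(N)$ queries. All copies of the elements of $O_k(v)$ give outgoing edges at the vertex found in the blow-up. Hence $n\,w(O_k(v))/w(H_k)\le2n/(4d)$, and a round multiplies the total weight by at most $1+1/(2d)$.

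Let $s$ be the global sink. If $v\ne s$, then $s_k\in O_k(v)$ for some $k$, as otherwise the subgrid spanned by $v$ and $s$ would have two sinks. After $T$ unsuccessful rounds, some coordinate of $s$ has thus been doubled at least $T/d$ times. So $2^{T/d}\le Ne^{T/(2d)}$, which gives $T\le6d\ln N$. We have proved our first theorem.

\begin{theorem}\label{thm-vertex}
For every fixed $d$, the sink of a $d$-dimensional grid USO can be found deterministically with $O(N\log N)$ vertex queries.
\end{theorem}

\section{Edge Query Model}

We begin with $d=2$. The $m$ elements of $H_1$ are the \emph{rows}, and the $n$ elements of $H_2$ are the \emph{columns}. Thus $O_1(v)$ is a set of rows and $O_2(v)$ is a set of columns. In the plane, acyclicity lets us find a vertex of small ranks with edge queries alone.

\begin{lemma}\label{lem-pivot}
With $O(m+n)$ edge queries one can find a vertex $v$ with $|O_1(v)|\le m/8$ and $|O_2(v)|\le n/8$, together with these two sets.
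\end{lemma}

\begin{proof}
By Lemma \ref{lem-known}, every vertex of a subgrid has a directed path to its sink and one from its source. Take the list $X$ of Lemma \ref{lem-sample} with $\eta=1/8$, and let $w$ be its first entry. For each further entry $x$, replace $w$ by the sink of the subgrid spanned by $w$ and $x$. This takes at most four queries per entry. Finally replace $w$ by the sink of its row. Now $O_2(w)=\emptyset$, and every entry of $X$ has a path to $w$.

Query the edges at $w$, and return $w$ if $|O_1(w)|\le m/8$. Otherwise note that the column of $w$ is totally ordered by its edges. Linear-time selection \cite{BFPRT} finds the vertex $v$ of this column with $|O_1(v)|=\lfloor m/8\rfloor$ using $O(m)$ queries, and $w$ points to $v$. The vertex $v$ is the source of $O_1^+(v)\times O_2^+(v)$. If $|O_2(v)|>n/8$, this subgrid contains an entry $x$ of $X$, and we get a directed cycle through $v$, $x$ and $w$. So $|O_2(v)|\le n/8$. We query the edges at $v$ and return it.
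\end{proof}

Let $R$ be a nonempty set of rows. For columns $j,j'$ write $j\le_Rj'$ if the sink of $R\times\{j,j'\}$ lies in column $j$. Equivalently, the sink of $R\times\{j\}$ has no outgoing edge to column $j'$. One comparison costs $O(|R|)$ queries. For any nonempty set $J$ of columns, the column of the sink of $R\times J$ is a least element of $J$. So $\le_R$ is a total order. A column $g$ \emph{guards $J$ on $R$} if $g\le_Rj$ for all $j\in J$. It need not belong to $J$.

\begin{lemma}\label{lem-merge}
Let $R$ be the disjoint union of nonempty sets $R'$ and $R''$. Suppose that $g'$ guards $J'$ on $R'$ and that $g''$ guards $J''$ on $R''$. Let $(i,g)$ be the sink of $R\times\{g',g''\}$. If $i\in R'$, then $g$ guards $J'$ on $R$. If $i\in R''$, then $g$ guards $J''$ on $R$.
\end{lemma}

\begin{proof}
By symmetry let $i\in R'$. Then $(i,g)$ is also the sink of $R'\times\{g,g'\}$, so $g\le_{R'}g'\le_{R'}j$ for every $j\in J'$. As $(i,g)$ is the sink of $R'\times\{g\}$, it has no outgoing edge to column $j$. It is the sink of $R\times\{g\}$ as well, so $g\le_Rj$.
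\end{proof}

Lemma \ref{lem-pivot} guards a set of columns on all but an eighth of the rows. Repeating it on the remaining rows would cost about $\log m$ queries per column. We avoid this by treating the remaining rows with \emph{other} columns. By Lemma \ref{lem-merge}, one of the two sets of columns is then guarded on all rows.

Assume $m\ge2^{15}$. Let $b$ be the power of $4$ with $m/32<b\le m/8$, and put $b_\ell=b/4^\ell$. The procedure $\textsc{Stream}(R,\ell)$ of Algorithm \ref{alg-stream} is started only with $1\le|R|\le m/8^\ell$. Then $4^\ell\le m^{2/3}$, so $b_\ell$ is a positive integer. Moreover
\begin{equation}\label{eq-rows}
|R|\le32\cdot2^{-\ell}\,b_\ell.
\end{equation}

All streams take columns from a common \emph{pool}, initially $H_2$. A stream keeps a buffer $D$ of columns, initially empty, with a guard of $D$ on $R$. The operation $\textsc{Collect}(J,g)$ moves $J$ into $D$. The new guard is $g$ if $D$ was empty, and otherwise the $\le_R$-smaller of $g$ and the old guard. If now $|D|\ge b_\ell$, the stream \emph{outputs} $D$ and its guard to its caller, empties the buffer, and pauses until the next output is requested. Guards are only remembered by name, so a guard may meanwhile be in the pool or in any other set.

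\begin{algorithm}[ht]
\caption{$\textsc{Stream}(R,\ell)$}\label{alg-stream}
\KwIn{A set $R$ of rows with $1\le|R|\le m/8^\ell$}
\KwOut{On each request, a new set of columns with a guard on $R$}
\While{true}{
take a set $S$ of $2b_\ell$ columns from the pool\;
apply Lemma \ref{lem-pivot} to $R\times S$, obtaining $v$\;
$R''\leftarrow R\cap O_1(v)$, \ $R'\leftarrow R\setminus R''$, \ $g'\leftarrow v_2$, \ $g\leftarrow v_2$\;
keep a set $J'\subseteq S\setminus O_2(v)$ of $b_\ell$ columns, and return $S\setminus J'$ to the pool\;
\If{$R''\ne\emptyset$}{
start a child $\textsc{Stream}(R'',\ell+1)$\;
\Repeat{$i\in R'$}{
request the next output $(J'',g'')$ of the child\;
$(i,g)\leftarrow$ the sink of $R\times\{g',g''\}$\;
\If{$i\in R''$}{$\textsc{Collect}(J'',g)$\;}
}
discard the child and its descendants, and return the columns they hold and the last set $J''$ to the pool\;
}
$\textsc{Collect}(J',g)$\;
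}
\end{algorithm}

The vertex $v$ is the sink of $R'\times(J'\cup\{g'\})$, so $g'$ guards $J'$ on $R'$. Also $|R''|\le|R|/8$, so the child is started with a valid input, and a stream at level $\lfloor\log_8m\rfloor$ has no child. Suppose that the pool never runs short. Then Lemma \ref{lem-merge} and downward induction on $\ell$ show the following. Every collected set comes with a correct guard on $R$ and has between $b_\ell/4$ and $b_\ell$ columns. Every request is answered after at most four collections, with a correctly guarded set of size at least $b_\ell$ and less than $2b_\ell$.

A stream at level $\ell$ holds at most $3b_\ell$ columns in $D$, $S$, $J'$ and $J''$ together. At most one stream per level is alive, and $\sum_\ell3b_\ell\le4b$. Hence the pool does not run short as long as at least $4b$ columns have not been output by the stream at level $0$.

\begin{lemma}\label{lem-cost}
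There is an absolute constant $c$ with the following property. If $\textsc{Stream}(R,\ell)$ has just made an output, and has output $p$ columns in total, then it has used at most $f_\ell\,p+2cb_\ell$ edge queries, where $f_\ell=(4+2^{1-\ell})c$. This includes the queries of all its descendants, discarded or not.
\end{lemma}

\begin{proof}
Call one pass through the outer loop a \emph{phase}. By \eqref{eq-rows} and $|J''|\ge b_\ell/4$, we can choose $c$ so that two bounds hold. First, the call to Lemma \ref{lem-pivot} and the collection of $J'$ together cost at most $cb_\ell$. Second, handling an output $(J'',g'')$ of the child, which means computing $(i,g)$ and possibly collecting $J''$, costs at most $c2^{-\ell}|J''|$.

We use downward induction on $\ell$. Consider one phase, and let $q$ be the number of columns its child has output so far, with $q=0$ if there is no child. The child has made no query since its last output. As $f_{\ell+1}+c2^{-\ell}=f_\ell$, the phase has cost at most
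\[
cb_\ell+(f_{\ell+1}q+2cb_{\ell+1})+c2^{-\ell}q\ \le\ f_\ell\,q+2cb_\ell.
\]

Suppose the phase has collected $J'$. It has then rejected only the last output of its child, if any, which has fewer than $b_\ell/2$ columns. So it has collected at least $q+b_\ell/2$ columns. Since $f_\ell\ge4c$, its cost is at most $f_\ell$ per collected column.

Only the current phase can have failed to collect $J'$, and in that case it has collected all $q$ columns. At the moment of an output, all collected columns have been output. Summing over the phases gives the bound.
\end{proof}

Now run $\textsc{Stream}(H_1,0)$, and request outputs until fewer than $4b$ columns have not been output. Let $g^*$ be the $\le_{H_1}$-smallest of the guards received. Lemma \ref{lem-cost} bounds the cost of the stream by $O(m+n)$. There are at most $n/b$ outputs, so finding $g^*$ costs $O(mn/b)=O(n)$. The column of the global sink is the minimum of $\le_{H_1}$. If it was output, it therefore equals $g^*$. We have thus confined the sink to at most $4b\le m/2$ columns.

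It remains to shrink the longer dimension repeatedly, as in the saddlepoint algorithm of \cite{Dallant}. By symmetry let $m\le n$. If $m<2^{15}$, we find the minimum of $\le_{H_1}$ and its sink directly, with $O(n)$ queries. Otherwise $O(N)$ queries produce a subgrid that contains the sink and has at most $3m/2\le3N/4$ coordinates, and we continue on that subgrid. The costs form a geometric series.

\begin{theorem}\label{thm-planar}
The sink of a $2$-dimensional grid USO with $m$ rows and $n$ columns can be found deterministically with $O(m+n)$ edge queries.
\end{theorem}

For higher dimensions we insert Theorem \ref{thm-vertex} into the recursion on induced grids of \cite{BMNT,SZZ}. Fix an integer $K\ge2$, and let $E(h)$ be the number of edge queries needed when all $|H_k|\le K^h$. Then $E(0)=0$. For $h\ge1$, divide each $H_k$ into at most $K$ groups of size at most $K^{h-1}$, and run Algorithm \ref{alg-reweight} on the induced grid. It makes at most $CK\log K$ vertex queries, where $C\ge1$ depends only on $d$ and logarithms are binary. We answer each by finding the sink of the cell recursively and querying all edges at that sink. The last cell queried yields the sink of $G$. Therefore
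\[
E(h)\le CK\log K\cdot\big(E(h-1)+dK^h\big),
\]
and induction gives $E(h)\le dh\,K^{h+1}(C\log K)^h$.

For $N\ge4$ choose $\log K=\lceil\sqrt{\log N\log\log N}\,\rceil$ and $h=\lceil\log N/\log K\rceil$. Then $K^{h+1}\le K^2N$, and each of $dh$, $K^2$ and $(C\log K)^h$ is $2^{O(\sqrt{\log N\log\log N})}$. This gives our last result.

\begin{theorem}\label{thm-edge}
For every fixed $d$, the sink of a $d$-dimensional grid USO can be found deterministically with $N\cdot2^{O(\sqrt{\log N\log\log N})}=N^{1+o(1)}$ edge queries.
\end{theorem}

\section{Conclusion}

The deterministic edge query complexity of planar grid USOs is $\Theta(N)$, and in every fixed dimension both query complexities are $N^{1+o(1)}$. For $d\ge3$ two gaps remain. We do not know whether the factor $\log N$ in Theorem \ref{thm-vertex}, which comes only from reweighting, is necessary. We also do not know whether Lemma \ref{lem-central} holds with $O(N)$ edge queries; if it does, the rest of Section 3 gives $O(N\log N)$ edge queries. Finally, our constants grow very quickly with $d$, so the results say nothing new about cubes. It would be worthwhile to reduce them and to remove the exhaustive searches.

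\end{document}
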